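# Exact Inter-Event Laws in the Digging Myopic Ant Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The digging myopic ant is a random walker that lowers the surface beneath it whenever no neighboring site is higher. Simulations have suggested power laws for the time between digs, with exponent $\gamma\approx1.6$ in 1-d and $\gamma\approx1.2$ in 2-d and 3-d. We prove that in every dimension the stationary distribution of this time converges, as the lattice grows, to that of the time a simple random walk needs to reach a given neighbor. Hence $\gamma=3/2$ in 1-d, $\gamma=1$ with a squared logarithm in 2-d, and $\gamma=d/2$ for $d\ge3$. In 1-d we also obtain the exact distribution of the number of sites visited between digs, and the roughness exponent $\alpha=1$.

---

Self organized criticality is usually associated with avalanches, as in the sandpile of Bak, Tang and Wiesenfeld [1]. A single walker that modifies its medium can also produce scale invariance. Examples are Eulerian walkers [2] and active particles on interfaces [3,4], where the medium in turn steers the walker. Gade and Joy [5] removed this feedback in the digging myopic ant (DMA) model, which is restricted solid-on-solid growth [6] updated at the position of a random walker. Their main finding was a power law for the time between digs. To our knowledge, their numerical fits are still the only determination of its exponent.

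Here we find the whole limiting distribution in every dimension. We use two known descriptions of growth, by minimal paths [7] and by last passage times [8]. Optimal paths are known to be attracted by slow boundaries [9], and they can follow lattice axes in inhomogeneous media [10]. Those works assume independent noise. In the DMA model all the noise comes from one trajectory, so different estimates are needed.

The model lives on $\Lambda=\{1,\dots,L\}^d$. The walker $X_t$ performs a simple random walk, and a step out of $\Lambda$ is replaced by a jump to a uniformly chosen site. Let $H_t(x)$ be the depth (minus the height), initially zero, and let $N[x]$ consist of $x$ and its neighbors in $\Lambda$. Neighboring depths differ by at most one, so the rule of [5] reads
$$H_t(X_t)=1+\min_{y\in N[X_t]}H_{t-1}(y),\tag{1}$$
with all other depths unchanged. A site is *active* if no neighbor has smaller depth. A *dig* is a visit to an active site.

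If the walker avoids one corner and repeatedly sweeps the other sites, any profile becomes the cone with its tip at that corner. The finite Markov chain of walker and slopes therefore has a unique stationary state, in which we work. Let $P(t,L)$ be the long-run fraction of digs for which the next dig comes $t$ steps later. A class of digs is *negligible* if its long-run fraction tends to zero as $L\to\infty$. Our main result is the following isolation property.

> *Fix $d\ge1$ and a radius $B\ge2$. Apart from a negligible class, every dig leaves exactly one active site within distance $B$ of the walker, and this site is a nearest neighbor of the walker.*

All sites are dug at the same long-run rate, so digs near the boundary are negligible. The surface is frozen between digs. Taking $B>t$, we conclude that
$$\lim_{L\to\infty}P(t,L)=f_d(t),\tag{2}$$
where $f_d(t)$ is the probability that a simple random walk on $\mathbb Z^d$ first reaches a given neighbor at time $t$. This equals the probability of a first return at time $t+1$, and it vanishes for even $t$. For odd $t$, the classical formula in 1-d and the first return asymptotics of [11] in 2-d and [12] for $d\ge3$ give
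$$
\begin{aligned}
f_1(t)&=\frac{2^{-t-1}}{t}\binom{t+1}{(t+1)/2}\sim\sqrt{\frac2\pi}\;t^{-3/2},\\
f_2(t)&\sim\frac{2\pi}{t\ln^2t},\\
f_d(t)&\sim2(1-p_d)^2\Big(\frac{d}{2\pi t}\Big)^{d/2}\qquad(d\ge3).
\end{aligned}\tag{3}
$$
Here $p_d$ is Pólya's return probability. For $d\ge3$, a fraction $1-p_d$ of the intervals, about $0.66$ in 3-d, diverges with $L$.

Let $D(s,L)$ be the distribution of the number of distinct sites visited from one dig up to, but excluding, the next. A 1-d walk reaches $1-s$ before $+1$ with probability $1/s$. So in 1-d isolation also gives
$$\lim_{L\to\infty}D(s,L)=\frac1{s(s+1)},\tag{4}$$
and the spatial exponent of [5] is $\gamma'=2$.

In the proofs we write $r_i(x)=\min(x_i,L+1-x_i)$ and $\delta(x)=\min_ir_i(x)$. The *bulk* is the set $\delta\ge\varepsilon L$. It suffices to treat bulk digs for each small fixed $\varepsilon>0$. Positive constants $c,C$ may depend on fixed parameters, but never on $L$. We omit integer parts where they do not matter.

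We begin with one dimension. We first show that the bulk profile is a tent with only $o(\ln L)$ defects, and then that so few defects rarely meet.

A *life* is the stretch of the walk between two restarts. Lives are independent and identically distributed, and $H^j$ denotes the profile after life $j$. The number of visits to site 1 in a life has mean one and a geometric tail. With probability at least $c$, two successive lives cover $\Lambda$ and so raise $\min H$. The mean number of digs per life therefore lies between $cL$ and $L$. The gambler's ruin formula gives, for $y\le z$,
$$\Pr(\text{a life visits }y\text{ and then }z)=q\,\frac yz,\qquad q=\frac{L+1}{2L}.\tag{5}$$

Fix a small $\theta>0$, put $n=(2+\theta)\ln L$, and define the tent
$$\Theta(x)=\min\{H^{-n}(1)+x-1,\;H^{-n}(L)+L-x\}.$$
Let $Y$ be the largest value of $|H_t(x)-\Theta(x)|$ in the bulk between the ends of lives 0 and 1. We claim that
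$$\Pr(Y>3\theta\ln L)\le CL^{-c},\qquad \mathbb E\,Y^2\le C\ln^2L.\tag{6}$$

To prove this, consider a *tracer* running backward in time. It stays still except when the walker is at its site. It then pays one unit and moves by $-1$, $0$ or $+1$ within $\Lambda$. Iterating (1), as in [7], gives for $s<t$
$$H_t(x)=\min\{\text{cost}+H_s(\text{endpoint})\},\tag{7}$$
where the minimum is over tracers going from site $x$ at time $t$ back to time $s$.

For the upper bound on $H$, start a tracer at $\varepsilon L$ at the end of life 1 and let it always move left. Regard it as absorbed at 0 when it is hit at site 1. It gets from $x$ to below $y$ in one life exactly when the walker visits $y$ and then $x$. By (5), in each life it jumps with probability $q$ to a uniform point of $\{0,\dots,x-1\}$.

Successive uniform jumps land on the sites $y$ independently, with probabilities $1/(y+1)$. By Chernoff bounds, the tracer survives $n'=(2-\theta)\ln L$ lives except with probability $CL^{-c}$. If it survives, $H^1(x)\le H^{1-n'}(1)+x-1$ throughout the bulk. With an exception of the same order, the preceding $n-n'+1$ lives contain at most $3\theta\ln L$ visits to site 1. Together with the mirror argument, this gives $H^1\le\Theta+3\theta\ln L$ in the bulk. In all cases, $H^1-\Theta$ is at most the number of visits to the two ends in $n+1$ lives.

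The lower bound must deal with all tracers. Define the *waste* of a tracer as its cost minus its net leftward displacement, so that the moves $-1,0,+1$ waste $0,1,2$. Let $F_k(x)$ be the rightmost endpoint of a tracer that traverses one life from a site $\le x$ with waste at most $k$. Set $F_k(x)=0$ if there is none. Clearly $F_k(x)\le x+k$. For fixed $k$ and $0<v<1$, we show that
$$\Pr(F_k(x)>vx)\le1-v/2+o(1)\tag{8}$$
as $x\to\infty$ with $x\le(1-\varepsilon/3)L$.

A tracer realizing this event stays in $[vx-k,x+k]$. In forward time its path is within $k$ of a nondecreasing function. In backward time, a walker that is at or to the right of the tracer remains so until the next wasteful move. Time thus splits into at most $2k+2$ intervals, on each of which the walker keeps to one side of the tracer.

Suppose that the walker also goes from $(v-\zeta)x$ to $(1+\zeta)x$, for a small fixed $\zeta>0$, and that the joint probability does not tend to zero. Rescale this stretch of the walk and couple it to converge uniformly to a Brownian path. With positive probability the event occurs along a subsequence. Along a further subsequence the interval endpoints converge and, by Helly's theorem, so does the tracer.

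The Brownian path then passes from below a nondecreasing function to above it, with finitely many changes of side. At a change from below to above, it is at most its current value just before and at least that value just after. Almost surely Brownian motion has no such point of increase [13]. So the joint probability tends to zero, and (5) gives (8) on letting $\zeta\to0$.

Fix $0<p<\theta/2$ and put $\lambda=p/(4+2\theta)$. By (8),
$$\limsup\mathbb E\,(F_k(x)/x)^p\le1-\frac p{2+2p}<e^{-2\lambda}.$$
We can therefore choose $k_0$ large, and then $b\ge k_0$ large, so that
$$\sum_{j\ge0}e^{-\lambda k_0j}\,\mathbb E\,\big(F_{(j+1)k_0}(x)/x\big)^p\le e^{-2\lambda}\tag{9}$$
for $b\le x\le(1-\varepsilon/3)L$. Here each term with $j\ge1$ is at most $(j+2)e^{-\lambda k_0j}$.

Consider a tracer from the bulk with total waste at most $k\le\varepsilon L$, and record $j=\lfloor\text{waste}/k_0\rfloor$ for each life. For a given record, the tracer is bounded on the right by the Markov chain $x\mapsto\min\{F_{(j+1)k_0}(x),(1-\varepsilon/3)L\}$, started at $(1-\varepsilon/3)L$. Summing over records, iterating (9) and using Markov's inequality, we get
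$$\Pr(\text{some such tracer stays above }b\text{ for }N\text{ lives})\le L^pe^{\lambda k-2\lambda N}=e^{\lambda k-2\lambda(N-n)}.\tag{10}$$

Now follow an optimal tracer for $H^0(x)$, with $x$ in the bulk, until it first reaches $\delta=b$. Let $N$ be the number of lives it has completed. We need the crude bound $N\le\varepsilon L/2$.

Let $\chi(y,z)$ be the least cost of going from $y$ to $z$ in one life, so that $\chi\ge|y-z|$. A life misses $y$ with probability at most $1/2$. If it hits $y$, it crosses any fixed interval around $y$ many times, with probability tending to one as $\delta(y)\to\infty$. All costs are then large. Put $\mu=\varepsilon/30$. After increasing $b$, dominated convergence gives $\mathbb E\sum_ze^{-\mu\chi(y,z)}\le3/4$ whenever $\delta(y)\ge b$.

Hence, except with probability $Le^{3\mu L}(3/4)^{\varepsilon L/2}\le Ce^{-cL}$, every tracer that stays in $\delta\ge b$ for $\varepsilon L/2$ lives pays more than $3L$. By (7), an optimal tracer pays at most $2L$ plus the number of visits to site 1. So $N\le\varepsilon L/2$ except with probability $Ce^{-cL}$.

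Suppose that the tracer stops at the left end, the other case being symmetric. Then
$$H^0(x)\ge H^{-N-1}(1)+x-2b+\text{waste}.$$
If $N<n$, this is at least $\Theta(x)-2b$. If $N\ge n$, then for $y\ge0$
$$\text{waste}\ge\tfrac32(N-n)-y,\qquad H^{-n}(1)-H^{-N-1}(1)\le\tfrac32(N-n)+y,$$
simultaneously for all bulk $x$, except with probability $Ce^{-cy}+Ce^{-cL}$. The first bound comes from summing (10) over $N$, and it is automatic if the waste exceeds $\varepsilon L$. The second is a Chernoff bound for the visits to site 1. Thus $H^0\ge\Theta-2b-2y$ in the bulk. Since $\Theta-H^0\le2L$ always, (6) follows.

We next count encounters between defects. Place $1-H(x)+H(x-1)\in\{0,1,2\}$ particles at site $x$. An interior site $x$ is active exactly when it is occupied and $x+1$ is not full. A dig moves one particle from $x$ to $x+1$.

Put $R=\sqrt L$ and $m=6\theta\ln L$. Each bulk site is dug at most $2Y$ times in life 1. By (6), bulk digs on the event $Y>3\theta\ln L$ have expected number $o(L)$. The same holds for bulk digs within $2R+1$ of the apex of $\Theta$ or of the ends of the bulk. Up to reflection, every other bulk dig is *sparse*, meaning that at most $m$ particles lie within distance $2R$ of it.

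Call a step of the walker from $x$ to $x+1$ a *passage* if it leaves a particle at $x$, and $[x-R,x+R+1]$ lies in $[2,L]$ and holds at most $m$ particles. Follow the walker after a passage until it returns to $x$ or reaches $x+R$. It reaches $x+j$ with probability $1/j$.

After a visit to an occupied site, the next site on the right is occupied, and it remains so until visited. By induction, every new maximum of this excursion is occupied on arrival. It is dug unless the next site was already full at the time of the passage, which happens at most $m$ times. The mean number of digs in the excursion is thus at least
$$\sum_{m<j\le R}1/j=(\tfrac12-o(1))\ln L.$$

Conversely, the excursions that contain a given dig are nested. Their base sites are distinct, lie within $R$ of each other, and are all occupied when the innermost excursion starts. So there are at most $m$ of them. Comparing long-run rates gives
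$$\text{number of passages per dig}\le12\theta+o(1).\tag{11}$$
The logarithm here is akin to the one that makes points of increase rare for a random walk [14].

Suppose that a sparse dig at $x$ leaves at least two particles in $[x-B,x+B]$. With probability $2^{-3B-2}$, the walker next goes straight to $x-B$ and then straight to $x+B+2$. This forces a passage: if none occurs earlier, two particles are carried to $x+B+1$, and one of them is left there. By (11), the fraction of such digs is at most $C_B\theta+o(1)$, where $C_B$ depends only on $B$.

Every other sparse dig leaves a single particle in $[x-B,x+B]$. It sits at $x+1$, which is then the only active site in the interval. As $\theta$ is arbitrary, isolation is proved in 1-d.

We turn to dimensions $d\ge2$. Here the boundary is visited so rarely that digs travel through the bulk along straight lines, at nearly the speed of an unobstructed active site.

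Label by $(x,n)$ the dig that brings $x$ to depth $n$, and let $\tau(x,n)$ be its time. By (1), it occurs at the first visit to $x$ after all its *prerequisites* $(y,n-1)$, $y\in N[x]$. Tracing back the latest prerequisite repeatedly defines the *geodesic* of the dig.

A *path* has steps that are unit vectors or zero. Its *duration* is the time the walker takes to visit its sites in order. The difference $\tau(x,n+k)-\tau(z,n)$ is at least the duration of any $k$-step path from $z$ to $x$ begun at time $\tau(z,n)$. Equality holds along geodesics.

We need some facts about the walker; see [15] for the standard estimates used. Let $g$ be the Green function of the walk killed on leaving $\Lambda$, let $u(x)$ be its mean exit time, and put $Z=\sum_xu(x)\asymp L^{d+2}$. With restarts, the mean return time to $x$ is $w(x)=Z/u(x)\ge cL^d$. The function $u(y)-w(x)g(y,x)$ has zero average over $y$, so restarts drop out of its one-step equation. For the hitting time $T_x$ this gives
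$$\mathbb E_yT_x=w(x)[g(x,x)-g(y,x)]+u(y)-u(x).\tag{12}$$
Hitting and return times therefore have exponential tails on the scale $w(x)g(x,x)$. Here $g(x,x)\le C\ln L$ in 2-d, and $g(x,x)\le C$ for $d\ge3$.

Let $a$ be the potential kernel of $\mathbb Z^d$. It equals 1 at unit vectors, and $1\le a(x)\le C\ln(2+|x|)$ for $x\ne0$. For bounded $x-y$ and $\delta(x)\to\infty$, (12) becomes
$$\mathbb E_yT_x=w(x)[a(x-y)+o(1)].\tag{13}$$
On the faces $u\le CL$, so by the maximum principle neighboring values of $u$ differ by at most $CL$. Thus, in the bulk, $w$ changes by a factor $1+o(1)$ over distances $o(L)$.

In continuous time the coordinates of the killed walk are independent. Multiplying their survival probabilities gives
$$w(x)\asymp Z\,\omega(r(x)),\qquad\frac1{\omega(r)}=\int_0^{L^2}\prod_{i=1}^d\min\Big(1,\frac{r_i}{\sqrt t}\Big)\,dt.\tag{14}$$
The function $\omega$ is symmetric and nonincreasing in each $r_i$, while $r_i\omega$ is nondecreasing in $r_i$. Also $L^{-2}\le\omega(r)\le(\min r)^{-2}$. If $r_i\le r_i'\le L$ for all $i$, splitting the integral at $t=(\min r')^2$ gives
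$$\omega(r')\le3\,\frac{\min r}{\min r'}\,\omega(r).\tag{15}$$

The estimates on durations below fail with probability smaller than any power of $1/L$. They therefore hold simultaneously for all starting times in a window of length $L^{d+6}$. The first is that each site $x$ is visited at least once every $w(x)\ln^3L\le L^{d+3}$ steps. Some site is always active, so the digging rate is at least $cL^{-d-3}$, and digs in exceptional windows are negligible. Geodesics of $O(L)$ steps last $O(L^{d+4})$, so the ends of a window are negligible too. We may thus treat these estimates as certain, and truncate hitting times at $w\ln^3L$ when applying the Azuma–Hoeffding inequality.

Put $\rho=\ln^{10}L$, and let the walker be at a site $z$ with $\delta(z)\ge\sqrt L$. By (13) and Hoeffding's inequality, a path of $\rho$ equal steps from $z$ lasts at least $c\rho\,w(z)$.

Conversely, every $\rho$-step path from $z$ lasts at most $C\rho\ln\rho\;w(z)$. For $d\ge3$ this follows from the exponential tails and a union bound over the $(2d+1)^\rho$ paths. In 2-d, an excursion of the free walk from $z$ hits $y\ne z$ with probability $1/(2a(y-z))$, and it reaches the boundary with probability $O(1/\ln L)$. Each excursion therefore advances a given path with conditional probability at least $c/\ln\rho$. After $C\rho\ln\rho$ excursions all $5^\rho$ paths are complete, except with probability $e^{-\rho}$. By Hoeffding's inequality these excursions take at most twice their mean time.

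Give each step the weight $\omega(r(y))$, where $y$ is its endpoint. Consider a path of order $L$ steps in the region $\delta\ge L^{2/3}$, with total weight $W$. Its duration is at most $C(\ln\ln L)ZW$. On the other hand, each block of $(2d+1)\rho$ steps can be reordered to begin with $\rho$ equal steps. The reordered path lasts at least $cZW$.

Geodesics in this region are consequently *efficient*, in the following sense. Each terminal segment of at least $\varepsilon L/4$ steps has at least $1/\kappa$ times the weight of any path in the region with the same ends and the same number of steps. Here $\kappa=C\ln\ln L$.

The next step is deterministic. Put
$$K=\ln^{15}L,\qquad\eta=\ln^{-12}L,\qquad J=\sqrt{\ln L},\qquad h_j=LK^{-j}.$$
An efficient path cannot spend its last $3dL$ steps in $\delta\ge h_{J+1}$. Indeed, by (15), a path that waits at $(h_{J+2},\dots,h_{J+2})$ for $dL$ steps would be heavier by a factor $cK\gg\kappa$. For a path ending in the bulk, let $s_j$ be its last visit to $\delta=h_j$, and start the path at $s_{J+1}$. We claim the following straightness property.

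> *For every such efficient path there is a unit vector $e$ such that fewer than $\eta L$ of the steps after $s_1$ differ from $e$.*

Suppose not. Call a step an $i$-step if it changes coordinate $i$, and count zero steps as 1-steps. For a terminal segment of weight $W$ we use the following notation.

- $\hat r_i$ is the minimum of $r_i$ on the segment.
- $n_i$ is the number of $i$-steps, and $Q_i$ is the sum of $1/r_i$ over them.
- $V_i$ is the total weight of the $i$-steps when each $r_j$, $j\ne i$, is replaced by $\hat r_j$.
- $\omega_i$ is $\omega(\hat r)$ with its $i$th argument replaced by $L$.
- $i_0$ is a coordinate minimizing $\hat r_i$, and $\hat m=\min_{i\ne i_0}\hat r_i$.

A competing path can first run all the other coordinates to their minima and then make the $i$-steps. This observation, the monotonicity properties of $\omega$, and (15) give
$$W\le\sum_iV_i,\qquad V_i\le\kappa W,\qquad n_i\omega_i\le V_i\le LQ_i\omega_i,\qquad\omega_{i_0}\le\frac{3\hat r_{i_0}}{\hat m}\,\omega_i\quad(i\ne i_0).\tag{16}$$

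We first show that the path is nearly monotone. Call a step *spare* unless it is the first arrival of a coordinate at a new value between its initial and final ones. Write $h=h_{J+1}$ and $h'=h_{J+2}$, and label the coordinates so that $r_1=h$ at the start.

Let $n_0$ be the number of spare 1-steps of the whole path, and put $V_0=n_0\omega(\hat r)$. Then $V_1\le V_0+CL\omega_1\ln L$. By assumption, $n_0+n_2+\dots+n_d\ge\eta L$. Hence $V=\max(V_0,V_2,\dots,V_d)$ is at least $c\eta L\omega_1$, and
$$W\le C\eta^{-1}V\ln L.$$
Turn the spare 1-steps into zero steps and postpone the other 1-steps to the end. The first phase of the new path keeps $r_1=h$, and it can be ordered so that its weight is at least $V$.

If the original path has more than $4h$ spare steps, this phase contains $2h$ disjoint pairs of steps, each pair summing to zero. Take two disjoint families of $h-h'$ pairs and delete the lighter family. The remaining steps carried at least half the weight. They are displaced by at most $h-h'$, so each $r_j$ stays at least $h'$ and at most doubles.

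Use the saved steps to lower $r_1$ to $h'$ before the phase and to restore it afterward. By (15), the resulting path has weight at least $cKV>\kappa W$, contrary to efficiency.

So there are at most $4h$ spare steps. It follows that $Q_i\le C\ln L$. It also follows that, after $s_J$, no $r_i$ falls below $\varepsilon/2$ times an earlier value.

Now apply (16) to the segment starting at $s_j$, where $2\le j\le J$. For this segment $\hat r_{i_0}=h_j$. By (15), the $i$-steps after $s_{j-1}$ weigh at most $CV_i/K$ if $i\ne i_0$. The $i_0$-steps after $s_{j-1}$ weigh at most $3\hat mV_{i_0}/h_{j-1}$.

Since spare steps are few, our assumption gives $n_i\ge c\eta L$ for some $i\ne i_0$. For this $i$, (16) gives $V_{i_0}\le C\eta^{-1}(h_j/\hat m)V_i\ln L$. Altogether, the weight after $s_{j-1}$ is at most
$$C\kappa W\ln L/(\eta K)\le W/2.$$
Hence, for some coordinate $i$, the $i$-steps between $s_j$ and $s_{j-1}$ weigh at least $W/(2d)\ge V_i/(2d\kappa)$. Call this coordinate *dominant* at scale $j$. It satisfies
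$$Q_i(s_j)\ge cK^{-2j},\qquad Q_i(s_j)\ge(1+c/\kappa)\,Q_i(s_{j-1}).\tag{17}$$

The first bound holds because $W\ge c/L$, while each step weighs at most $h_j^{-2}$. For the second, write each term of $V_i$ as $r_i\omega$ times $1/r_i$. By near monotonicity, every factor $r_i\omega$ after $s_{j-1}$ is at least $c$ times every such factor before it. The steps before $s_{j-1}$ carry a fraction $c/\kappa$ of $V_i$, so they also carry a fraction $c/\kappa$ of $Q_i$.

Since $Q_i\le C\ln L$, (17) shows that a coordinate whose smallest dominant scale is $j$ is dominant at no more than $Cj\kappa\ln K$ scales. Order the coordinates by their smallest dominant scales. Every scale has a dominant coordinate, so each of these smallest scales is at most $C\kappa\ln K$ times the preceding one. Therefore
$$J\le(C\kappa\ln K)^d=O\big((\ln\ln L)^{2d}\big).$$
This contradicts $J=\sqrt{\ln L}$ and proves straightness. We call $e$ the *direction* of the dig at the end of the geodesic.

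Straightness leaves almost no time for obstruction. Put $\ell=L/\ln L$. For a bulk dig $(x,n)$ with direction $e$, call the digs $(x-ie,n-i)$, $0\le i<\ell$, its *run*. The last $\ell+\eta L$ steps of the geodesic can be reordered to end with $\ell$ steps $e$. Their duration therefore bounds $\tau(x,n)-\tau(x-\ell e,n-\ell)$.

There are only $\exp[O(L/\ln^{11}L)]$ paths of this length with fewer than $\eta L$ steps different from $e$. By Hoeffding's inequality, each exceeds its truncated mean duration by $\ell w(x)/\ln L$ with probability at most $\exp(-cL/\ln^9L)$. With (13), this gives
$$\tau(x,n)-\tau(x-\ell e,n-\ell)\le(1+o(1))\,\ell\,w(x).\tag{18}$$

Fix an integer $M$. A dig $(y,k)$ that has not yet occurred is *$M$-open* in direction $e$ if all prerequisites of the digs $(y+ie,k+i)$, $0\le i<M$, have occurred, apart from these digs themselves. They then occur at successive first visits to their sites. While $(y,k)$ is open, $H(y+ie)=k+i-1$ for $0\le i<M$. So $y$ is active, and the next $M-1$ sites are not. Call $(y,k)$ *free* if it is $M$-open immediately after its predecessor $(y-e,k-1)$.

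Consider these $M$ digs, conditionally on the past at time $\tau(y-e,k-1)$. Each needs at least a hitting time from a neighbor. If $(y,k)$ is not free, then with probability $(2d)^{-M}$ the walker makes $M$ steps $e$, and one of the first visits fails to dig. The failure costs an additional return time. The sum of these truncated waiting times has conditional mean at least
$$(1-o(1))\,w(x)\,\big[M+(2d)^{-M}\mathbf 1_{\{(y,k)\text{ not free}\}}\big].$$
Cut a run into blocks of $M$ digs in each of the $M$ possible ways, and apply Azuma's inequality. Comparison with (18) shows that only $o(\ell)$ digs of the run are not free.

On each line $\{(y+ie,k+i)\}$, working backward, choose disjoint runs that cover all bulk digs of direction $e$. Any dig belongs to at most $2d$ chosen runs. Thus, for every fixed $M$, the bulk digs that are not free in their own direction are negligible.

A free dig at $y$ with direction $e$ leaves $y+e$ active. It remains to exclude another active site $z$ within distance $B$. We may fix $z-y$ and the difference of the two depths, since there are finitely many choices. The dig at $y$ and the pending dig at $z$ then determine each other. So we may assume that both are free in their own directions, with $M>B+2$. There are three cases.

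In the first case, the pending dig has a direction other than $e$. Suppose that this happens at two places of a chosen run that are $j>\eta L$ apart. By (18), the two pending digs occur within time $2\ell w(x)$ of each other.

Extend the geodesic of the first pending dig by $j$ steps $e$, so that it ends at the second. The added time is at most $CZ$ times the weight of any segment of $\varepsilon L/4$ steps. The extended path is therefore efficient, with a larger constant in $\kappa$. But it has more than $\eta L$ steps in each of two directions after $s_1$, contrary to straightness. This case thus occurs at most $\eta L+1=o(\ell)$ times per run and is negligible.

In the second case, both directions are $e$ and $z=y+je$ with $j\ne1$. If $j\ge2$, then $z$ is inactive because the dig at $y$ was free. If $j\le0$, then $y$ cannot be dug while the open dig at $z$ is pending. So this case does not occur.

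In the third case, both directions are $e$ and the two lines are distinct. Let $e_\perp\ne0$ be their transverse displacement. Say that a dig is in state $(j,k)$, with $j=1,2$ and $k\in\mathbb Z$, if two conditions hold immediately after it:

- Sites $y_1$ and $y_2=y_1+e_\perp+ke$ carry digs that are $M$-open in direction $e$.
- The dig just made is the predecessor of the one at $y_j$.

Let $\psi(j,k)$ be the fraction of digs in this state. We take first $L\to\infty$, along any subsequence on which all these fractions converge, and then the monotone limit $M\to\infty$. We must show that $\psi=0$. Open sites on one line are at least $M$ apart, so $\sum_k\psi(j,k)\le1$.

The next visit to $y_1$ or $y_2$ produces the state $(1,k-1)$ or $(2,k+1)$ respectively, with $M$ reduced by one. Distinct occurrences have distinct successors, because a pair of digs becomes simultaneously pending only once. Put $A_k=a(e_\perp+ke)$. The strong Markov property gives
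$$\mathbb ET_{y_2}-\mathbb ET_{y_1}=\Pr(T_{y_1}<T_{y_2})\,\mathbb E_{y_1}T_{y_2}-\Pr(T_{y_2}<T_{y_1})\,\mathbb E_{y_2}T_{y_1}.$$
By (13), the limiting probabilities of visiting $y_1$ first, from the states $(1,k)$ and $(2,k)$, are
$$\frac{A_k+A_{k+1}-1}{2A_k}\qquad\text{and}\qquad\frac{A_k-A_{k-1}+1}{2A_k}.$$

The measure $\psi$ is at least its image under this Markov kernel. As its mass is finite, it is invariant. The fluxes between $k$ and $k+1$ must then balance, so $\psi(1,k)=\psi(2,k+1)=:\varphi_k$. Invariance at $(1,k-1)$ reduces to
$$\varphi_{k-1}(A_{k-1}+A_k-1)=\varphi_k(A_k+A_{k+1}-1).$$
Since $1\le A_k\le C\ln(2+|k|)$, the only summable solution is zero. The third case is negligible, and isolation, together with (2), is proved in every dimension.

The proof also determines the saturated roughness in 1-d. Let $\sigma$ be the standard deviation of the depth over the lattice. By (6), with $\varepsilon$ arbitrarily small, the stationary profile is within $o(L)$ of a tent with probability tending to one. For $U$ uniform on $[0,1]$ and any $v\in[0,1]$, the variance of $|U-v|$ lies between $1/48$ and $1/12$. Hence, with probability tending to one,
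$$\frac1{\sqrt{48}}-o(1)\le\frac\sigma L\le\frac1{\sqrt{12}}+o(1).$$
The roughness exponent is therefore $\alpha=1$, compared with the fitted value $1.1$. On the scale of the system, the surface is a single valley.

There is a short independent check that the fitted inter-event exponents cannot be asymptotic. Every site is dug at the same rate as a corner, and this rate is at most $1/w(\text{corner})$. By (14), which also holds in 1-d, the mean time between digs is at least $cL$, $cL^2/\ln L$ and $cL^2$ for $d=1,2,3$. The scaling forms fitted in [5], with cutoff $L^\nu$, would give $L^{\nu(2-\gamma)}=L^{0.8}$, $L^{1.6}$ and $L^{1.44}$. In 2-d, the asymptotic form (3) has local exponent $1+2/\ln t$. This is $1.2$ near $t=2\times10^4$, which may explain the fitted value.

To summarize, a typical dig in the stationary DMA model passes its activity to one neighbor, with no other active site nearby. The limiting inter-event distribution is therefore the first passage law (2) in every dimension. We take the stationary limit first, then $L\to\infty$, and then large $t$. We have not determined the rate of convergence in $L$, the shape of the finite size cutoff, or the transient growth exponent $\beta$.

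**References**

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, Phys. Rev. Lett. **77**, 5079 (1996).

[3] F. Cagnetta, M. R. Evans and D. Marenduzzo, *Statistical mechanics of a single active slider on a fluctuating interface*, arXiv:1811.12903.

[4] P. Bisht and M. Barma, *Interface growth driven by a single active particle*, arXiv:1910.03237.

[5] P. M. Gade and M. P. Joy, *Self organized criticality in digging myopic ant model*, arXiv:cond-mat/9705077.

[6] J. M. Kim and J. M. Kosterlitz, Phys. Rev. Lett. **62**, 2289 (1989).

[7] T. Sudijono, *Fluctuation bounds for the restricted solid-on-solid model of surface growth*, arXiv:2304.07160.

[8] For a review see T. Seppäläinen, *Directed random growth models on the plane*, arXiv:0708.2721.

[9] J. Krug and L.-H. Tang, Phys. Rev. E **50**, 104 (1994).

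[10] E. Emrah, C. Janjigian and T. Seppäläinen, *Anomalous geodesics in the inhomogeneous corner growth model*, arXiv:2408.13382.

[11] N. C. Jain and W. E. Pruitt, *The range of random walk*, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. 3, p. 31 (1972).

[12] R. A. Doney and D. A. Korshunov, *Local asymptotics for the time of first return to the origin of transient random walk*, arXiv:1104.3191.

[13] A. Dvoretzky, P. Erdős and S. Kakutani, *Nonincrease everywhere of the Brownian motion process*, Proc. Fourth Berkeley Symp. Math. Statist. Probab., Vol. 2, p. 103 (1961).

[14] Y. Peres, *Points of increase for random walks*, Israel J. Math. **95**, 341 (1996).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, Cambridge, 2010).
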